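\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{{\rm tr}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The union problem for Sidon sets\\ in non-abelian discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of a discrete group $G$ is called Sidon if it is equivalent in $C^*(G)$ to the canonical basis of $\ell_1$. Drury proved that in an abelian group the union of two Sidon sets is Sidon, and the non-abelian case has remained open. We show that the answer is negative, already for the integer Heisenberg group. Our main result determines all the groups $G$ such that the union theorem holds in $G\times\Z$: they are the discrete subgroups of the unitary groups of the algebras $L_\infty(\mu;M_d)$. Such a group is virtually nilpotent, and it is virtually abelian if it is finitely generated or torsion free. The same condition governs Rider's theorem on randomly Sidon sets. We also prove that Pisier's characterization of Sidon sets as the subgaussian ones holds in a discrete group if and only if the group is virtually abelian.
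\end{abstract}

MSC Classif. 43A46, 22D25, 46L06
\medskip

Recently, Pisier \cite{P1,P2} extended Drury's union theorem \cite{Dru} to the completely Sidon subsets of an arbitrary discrete group $G$. These are the sets that span in $C^*(G)$ a copy of the operator space $\ell_1$ with its maximal structure. An amenable group has no infinite subset of this kind, so that theory does not contain the classical one. The notion that does contain it uses only scalar coefficients, and goes back to Picardello \cite{Pic}.

\begin{dfn}
A set $\Lambda\subset G$ is called Sidon if there is $C$ such that for any finitely supported $a:\Lambda\to\mathbb C$
$$\sum|a_t|\le C\Big\|\sum a_t\,t\Big\|_{C^*(G)}.$$
It is called randomly Sidon if this holds with the norm replaced by $\E\|\sum\vp_ta_t\,t\|_{C^*(G)}$, where the $\vp_t$ are independent random signs. It is called subgaussian if there is $C$ such that for all $a$ and all $p\ge2$
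$$\Big\|\sum a_t\lambda(t)\Big\|_{L_p(\tau)}\le C\sqrt p\,\Big(\sum|a_t|^2\Big)^{1/2},$$
where $\lambda$ is the left regular representation and $\tau$ is the usual trace on $\lambda(G)''$.
\end{dfn}

The abelian theory rests on three theorems. Sidon sets are stable under finite unions (Drury \cite{Dru}), randomly Sidon sets are Sidon (Rider \cite{Rid}), and subgaussian sets are Sidon (Pisier \cite{P0}). Both \cite{P1} and \cite{P2} point out that no union theorem has been found for the scalar notion in non-abelian groups. Our goal is to settle this problem and to determine how far these three theorems extend.

The union theorem is false in general, and the first counterexample takes only a few lines. Let $G$ be the group generated by a sequence $(s_j)$ of anticommuting self-adjoint unitaries, and denote by $z$ the element $-1$ of $G$. Each of the sets $\{s_j\}$ and $\{zs_j\}$ is Sidon, because it projects bijectively onto a basis of $G/\langle z\rangle=\bigoplus\Z/2\Z$. An irreducible representation takes $z$ to $\pm1$, and in the second case it takes $(s_1+\dots+s_n)^2$ to $n$. Hence
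\begin{equation}\label{cliff}
\Big\|\sum\nolimits_1^ns_j-\sum\nolimits_1^nzs_j\Big\|_{C^*(G)}=2\sqrt n ,
\end{equation}
and the union is not Sidon. This might look like an accident of one group. We will show that it is the general rule, and identify the exceptions.

\begin{dfn}\label{dmd}
We say that $G$ is matricially discrete if there are an integer $d$, a number $\delta>0$, a probability space $(X,\mu)$ and homomorphisms $\pi_x:G\to U(d)$, with $x\mapsto\pi_x(g)$ measurable for each $g$, such that
$$\forall g\ne1\qquad\int\|\pi_x(g)-1\|^2d\mu(x)\ge\delta .$$
\end{dfn}

In other words, $G$ is isomorphic to a subgroup of the unitary group of $L_\infty(\mu;M_d)$ that is discrete for the strong operator topology. Our main result is the following. (As usual, a group has a property virtually if a subgroup of finite index has it.)

\begin{thm}\label{tA}
Let $G$ be any discrete group and let $A$ be any infinite abelian group. The following are equivalent.
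\begin{itemize}
\item[(i)] The union of two Sidon sets in $G\times A$ is Sidon.
\item[(ii)] For any Sidon set $\Lambda\subset G\times A$ and any $\vp>0$, there is $\varphi$ in the Fourier--Stieltjes algebra $B(G\times A)$ with $\varphi=1$ on $\Lambda$ and $|\varphi|\le\vp$ outside $\Lambda$.
\item[(iii)] Every randomly Sidon set in $G\times A$ is Sidon.
\item[(iv)] $G$ is matricially discrete.
\end{itemize}
These conditions imply that $G$ is virtually nilpotent. If $G$ is finitely generated or torsion free, they hold if and only if $G$ is virtually abelian.
\end{thm}

The last assertion does not extend to all groups. In \S\ref{smd} we give a group that satisfies Drury's and Rider's theorems and is not virtually abelian.

The role of $A$ is to supply Sidon sets. In the nilpotent case, which is the closest to the classical one, we can do without it.

\begin{thm}\label{tB}
The integer Heisenberg group contains two Sidon sets whose union is not Sidon. Consequently, a finitely generated virtually nilpotent group satisfies the union theorem if and only if it is virtually abelian.
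\end{thm}

For the third classical theorem we need neither an auxiliary factor nor any assumption on the group.

\begin{thm}\label{tC}
Let $G$ be any discrete group. Every subgaussian subset of $G$ is Sidon if and only if $G$ is virtually abelian.
\end{thm}

The idea behind Theorem \ref{tA} is this. Drury's convolution device works in any group, up to its last step. That step separates the points of $\Lambda$ from the other points by a random character, and a random representation of bounded dimension does this just as well. Representations of large dimension are of no use, because their coefficients are small on average, as in Gowers's quasirandom groups \cite{Go}. If bounded dimensions do not suffice, two applications of the Hahn--Banach theorem yield pairs of distinct elements that no function in the unit ball of $B(G)$ can separate on average. The factor $A$ turns these pairs into two Sidon sets. The proof is in \S\ref{smd} and \S\ref{sun}. Theorems \ref{tB} and \ref{tC} rely on random constructions, given in \S\ref{snil} and \S\ref{ssg}.

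We refer to \cite{GH} for the classical theory and to \cite{Pic,FT,Boz} for Sidon sets in non-abelian discrete groups. Picardello calls our sets ``weak Sidon'', and keeps the name ``Sidon'' for the version defined by the reduced $C^*$-norm. Wang \cite{Wang} proved that the latter is the same as Picardello's ``strong Sidon''. All these notions coincide for amenable groups, so \eqref{cliff} and Theorem \ref{tB} answer the union problem for each of them. By contrast, the union theorem is true in the duals of compact non-abelian groups (see \cite{P3}). Subgaussian sets that are not Sidon have long been available in particular groups: by Haagerup's inequality \cite{Haa}, the words of length two in the free group $\F_\infty$ are an example. See also \cite{HM} for related $\Lambda(p)$ examples.

\section{Sidon sets}

The dual of $C^*(G)$ is the space $B(G)$ of coefficients $\varphi=\langle\pi(\cdot)\xi,\eta\rangle$ of unitary representations, with norm $\min\|\xi\|\|\eta\|$. It is a Banach algebra for the pointwise product, complex conjugation is isometric on it, and its unit ball is compact for pointwise convergence. A set $\Lambda$ is Sidon with constant $C$ iff every $b:\Lambda\to\mathbb C$ with $|b|\le1$ extends to an element of $B(G)$ of norm $\le C$. By successive approximation, $\Lambda$ is Sidon as soon as all such $b$ can be interpolated up to $1/2$ by functions of bounded norm.

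\begin{rem}\label{rbasic}
The following standard facts will be used freely. If $H$ is a subgroup of $G$, then $C^*(H)\subset C^*(G)$ isometrically. Thus the Sidon constant does not depend on the ambient group, and the union theorem passes to subgroups. The constant is invariant under translations. If a homomorphism is injective on $\Lambda$ and maps it onto a Sidon set, then $\Lambda$ is Sidon.

A subset of an abelian group is quasi-independent if it satisfies no non-trivial relation with coefficients in $\{0,\pm1\}$. Such a set is Sidon (see \cite{GH}), and every infinite abelian group contains an infinite one.
\end{rem}

\begin{rem}\label{runion}
Sidon sets are randomly Sidon. They are also subgaussian. Indeed, any $\varphi\in B(G)$ is a multiplier of norm $\le\|\varphi\|_{B(G)}$ on $L_1(\tau)$ and on $L_\infty(\tau)$, hence on $L_p(\tau)$. So for $p$ an even integer
$$\Big\|\sum a_t\lambda(t)\Big\|_p^p\le C^p\,\E\Big\|\sum\vp_ta_t\lambda(t)\Big\|_p^p\le C^p\,\E\Big(\sum\vp_t|a_t|\Big)^p ,$$
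where the last step follows by expanding the trace. Khintchine's inequality finishes the argument. Moreover, randomly Sidon sets are stable under finite unions (by conditioning on the signs), and so are subgaussian sets (by the triangle inequality). Therefore, in any given group, each of Rider's and Pisier's theorems implies Drury's.
\end{rem}

We will use the Hahn--Banach theorem in the following form.

\begin{lem}\label{lsep}
Let $\mathcal F$ be a non-empty set of real continuous functions on a compact space $K$, and let $c>0$. Either there are $f_1,\dots,f_n\in\mathcal F$, not necessarily distinct, with $n^{-1}\sum f_i<c$ on $K$, or there is a Radon probability $P$ on $K$ with $\int f\,dP\ge c$ for all $f\in\mathcal F$.
\end{lem}
\begin{proof}
If the first alternative fails, the convex hull of $\mathcal F$ misses the open convex set $\{f\mid\max f<c\}$. A separating functional is bounded above on this open set, so it is positive. We normalize it to get $P$.
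\end{proof}

\section{Analysis of the two-step nilpotent case}\label{snil}

The computation \eqref{cliff} uses exact anticommutation. The next lemma replaces it in general. It is close to known uncertainty relations for Pauli matrices (see e.g. \cite{GHG}).

\begin{lem}\label{lcomm}
Let $u_1,\dots,u_n$ be unitaries such that $u_iu_j=c_{ij}u_ju_i$ with $c_{ij}\in\mathbb C$. Then
$$\Big\|\sum u_i\Big\|^2\le n\,\|[c_{ij}]\|_{M_n}.$$
\end{lem}
\begin{proof}
We have $u_i^*u_j=\bar c_{ij}u_ju_i^*$. So for a unit vector $\xi$
$$\Big\|\sum u_i\xi\Big\|^2=\sum\nolimits_{i,j}\bar c_{ij}\langle u_i^*\xi,u_j^*\xi\rangle\le\|[c_{ij}]\|\sum\|u_i^*\xi\|^2 .\qedhere$$
\end{proof}

\begin{pro}\label{pfin}
Assume that $G$ is not virtually abelian, but has a subgroup of finite index whose commutator subgroup is finite. Then $G$ contains two Sidon sets whose union is not Sidon.
\end{pro}
\begin{proof}
Passing to subgroups of finite index, we may assume that $[G,G]$ is finite and central. The centralizer of a finite set then has finite index, so it is not abelian. Hence we can choose pairs $(x_i,y_i)$ inductively, each commuting with all the earlier ones, such that $x_iy_i=z_iy_ix_i$ with $z_i\ne1$. We pass to a subsequence on which $z_i$ is constant, and replace the $x_i$ by a fixed power. This makes all the $z_i$ equal to one central element $z$ of prime order $p$.

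Let $H$ be the group generated by the $x_i$ and the $y_i$. The formula $gh=z^{b(g,h)}hg$ defines a map $b:H\times H\to\Z/p\Z$ that is a homomorphism in each variable. Split the index set into blocks $I_1,I_2,\dots$, and identify $I_k$ with $(\Z/p\Z)^k\times(\Z/p\Z)^k$. For $u=(u',u'')\in I_k$ put
$$s_u=x_u\prod\nolimits_{v\in I_k}y_v^{\,u''\cdot v'} .$$
The homomorphism $g\mapsto(b(g,y_i))_i$ takes both $s_u$ and $zs_u$ to the $u$-th basis vector of $\bigoplus\Z/p\Z$. So $\{s_u\}$ and $\{zs_u\}$ are disjoint Sidon sets.

For $u,v\in I_k$ we have $b(s_u,s_v)=u'\cdot v''-u''\cdot v'$. Let $n=|I_k|$. If $\zeta\ne1$ is a $p$-th root of unity, the matrix $[\zeta^{b(s_u,s_v)}]$ is $\sqrt n$ times a unitary. Since $z$ is a scalar in any irreducible representation of $H$, Lemma \ref{lcomm} gives $\|(1-z)\sum_{u\in I_k}s_u\|\le2n^{3/4}$. Letting $k\to\infty$, we see that the union is not Sidon.
\end{proof}

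We turn to the Heisenberg group $\mathbb H$. It is generated by $X,Y$ and a central element $Z$, with $XY=ZYX$. For $v=(x,y)\in\Z^2$ let $g(v)=X^xY^y$. Then
$$g(v)g(v')=Z^{\omega(v,v')}g(v')g(v),\qquad\text{where }\omega(v,v')=xy'-x'y.$$
We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|_\T$ for the distance from $\theta$ to $\Z$.

We will choose $n$ points at random in a box of side $6^n$. The box is large enough to make the points quasi-independent. It is also small enough that only exponentially many central characters have to be examined. So we need a deviation inequality with an arbitrarily large exponential rate.

\begin{lem}\label{ldev}
For any $0<\vp<1$ and $R>0$ there is an integer $L$ with the following property. Let $m,N\ge L$, and assume $\|q\theta\|_\T\ge L/N$ for $q=1,\dots,L$. Let $v_1,\dots,v_m,w_1,\dots,w_m$ be independent and uniform in $\{1,\dots,N\}^2$. Then
$$\mathbb P\big(\|[e(\theta\omega(v_i,w_j))]\|_{M_m}>\vp m\big)\le e^{-Rm}.$$
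\end{lem}
\begin{proof}
We use the following union bound twice. If each of $m$ successive events has conditional probability $\le\rho\le1$ given the past, then the probability that at least $\beta m$ of them occur is $\le2^m\rho^{\beta m}$.

Let $\beta=\vp^2/4$. Choose $\gamma>0$, and then $L\ge2/\gamma$, so that
$$4(6\gamma/\beta^2)^\beta\le e^{-R}/2\quad\text{and}\quad2\big(2/(L\gamma)\big)^\gamma\le e^{-R}/2 .$$
Call $w=(x,y)$ and $w'=(x',y')$ close if $\|\theta(y-y')\|_\T<L/(2N)$. Let $v$ be uniform in the box. If $w,w'$ are not close, summing a geometric series in the first coordinate of $v$ gives
\begin{equation}\label{geo}
|\E_v\,e(\theta\omega(v,w-w'))|\le1/L\le\gamma .
\end{equation}
For fixed $w'$, the assumption on $\theta$ shows that the values of $y$ making $w$ close to $w'$ are more than $L$ apart. So a uniform $w$ is close to $w'$ with probability $\le2/L$.

Call $j$ bad if $w_j$ is close to at least $\gamma m$ of its predecessors. By Markov's inequality this has conditional probability $\le2/(L\gamma)$. So, outside an event of probability $\le(e^{-R}/2)^m$, fewer than $\gamma m$ indices are bad. Fix such a sequence $(w_j)$. The number of ordered pairs $(j,j')$ with $w_j,w_{j'}$ close is then at most $m+4\gamma m^2\le5\gamma m^2$.

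For $b\in\{\pm1\}^m$ let $F_b(v)=\sum_jb_je(\theta\omega(v,w_j))$. By \eqref{geo} we have $\E_v|F_b(v)|^2\le6\gamma m^2$. Thus $|F_b(v)|>\beta m$ has probability $\le6\gamma/\beta^2$. Outside an event of probability $\le4^m(6\gamma/\beta^2)^{\beta m}\le(e^{-R}/2)^m$, for every $b$ fewer than $\beta m$ of the $v_i$ satisfy $|F_b(v_i)|>\beta m$. Then $\sum_i|F_b(v_i)|\le2\beta m^2$ for every $b$. So our matrix has norm $\le4\beta m^2=\vp^2m^2$ from complex $\ell_\infty^m$ to $\ell_1^m$. It has norm $1$ from $\ell_1^m$ to $\ell_\infty^m$. By the Riesz--Thorin theorem its norm on $\ell_2^m$ is $\le\vp m$.
\end{proof}

\begin{pro}\label{pheis}
Let $r\ge2$ be an integer and $\vp=1/r$. There are integers $n,M\ge1$ and points $v_1,\dots,v_n\in\Z^2$, with distinct and quasi-independent first coordinates, such that
$$\Big\|(1-Z^M)\sum\nolimits_1^ng(v_i)\Big\|_{C^*(\mathbb H)}\le7\sqrt\vp\,n .$$
\end{pro}
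\begin{proof}
Let $L$ be given by Lemma \ref{ldev} with $R=4r$, and let $M=L!$. Take $m$ large, $n=rm$ and $N=6^n$. Choose the $v_i$ independently and uniformly in $\{1,\dots,N\}^2$. Their first coordinates satisfy a non-trivial relation with coefficients in $\{0,\pm1\}$ with probability $\le3^n/N=2^{-n}$.

Let $c(\theta)=[e(\theta\omega(v_i,v_j))]$, viewed as an $r\times r$ array of $m\times m$ blocks. Let $\Theta$ be the set of multiples $\theta$ of $1/(rN^2)$ in $[0,1)$ such that $\|M\theta\|_\T\ge\vp/2$. For $\theta\in\Theta$ and $1\le q\le L$ we have $\|q\theta\|_\T\ge\vp/(2M)\ge L/N$, provided $m$ is large. By Lemma \ref{ldev}, the probability that for some $\theta\in\Theta$ some off-diagonal block has norm $>\vp m$ is at most $r^3\,36^{n}e^{-4n}$. This tends to $0$. So we can fix points for which neither bad event occurs. The diagonal blocks have norm $\le m=\vp n$, and hence $\|c(\theta)\|\le2\vp n$ on $\Theta$.

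For $m$ large, any $\theta\in[0,1)$ with $\|M\theta\|_\T\ge\vp$ is within $1/(rN^2)$ of $\Theta$. Since $|\omega(v_i,v_j)|\le N^2$, passing to that point of $\Theta$ changes each entry by at most $7\vp$. Thus $\|c(\theta)\|\le9\vp n$ for all such $\theta$.

An irreducible representation of $\mathbb H$ takes $Z$ to some scalar $e(\theta)$. If $\|M\theta\|_\T<\vp$, the image of our element has norm $\le7\vp n$. Otherwise it has norm $\le6\sqrt\vp\,n$ by Lemma \ref{lcomm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
For each $r$ take the sets $\{g(v_i)\}$ and $\{Z^Mg(v_i)\}$ from Proposition \ref{pheis}. Apply to them the injective endomorphism $X\mapsto X^{k_r}$, $Y\mapsto Y$, $Z\mapsto Z^{k_r}$, which preserves $C^*$-norms. We choose the integer $k_r$ larger than the sum of all the exponents of $X$ produced at the earlier stages. Let $\Lambda_1$ and $\Lambda_2$ be the respective unions over $r$. The exponent of $X$ is a homomorphism $\mathbb H\to\Z$, and it maps each $\Lambda_j$ injectively onto a quasi-independent set. So $\Lambda_1$ and $\Lambda_2$ are Sidon. The Sidon constant of their union is at least $2\sqrt r/7$ for every $r$.

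Any non-abelian torsion free nilpotent group contains $\mathbb H$. Indeed, send $X$ to a non-central element of the second centre, and $Y$ to an element not commuting with it. The resulting homomorphism is injective on the centre of $\mathbb H$, hence injective. Now a finitely generated virtually nilpotent group has a torsion free nilpotent subgroup of finite index. So it contains $\mathbb H$ unless it is virtually abelian. Virtually abelian groups satisfy the union theorem by Drury's theorem, because the indicator functions of the cosets of a subgroup lie in $B(G)$.
\end{proof}

\section{Matricially discrete groups}\label{smd}

Definition \ref{dmd} passes to subgroups. It also passes to finite products, by taking direct sums of representations.
\medskip

\noindent{\bf Examples:}\\
(i) Virtually abelian groups are matricially discrete. Let $\chi$ be a Haar distributed character of an abelian normal subgroup of finite index, and let $\pi_\chi$ be the induced representation. For $g\ne1$ the trace of $\pi_\chi(g)$ has mean zero, so we can take $\delta=2$.\\
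(ii) Let $V$ be a vector space of countably infinite dimension over the field with two elements. Let $G=V\times V\times(V\otimes V)$ with the product
$$(u,v,w)(u',v',w')=(u+u',v+v',w+w'+u\otimes v').$$
A subgroup of finite index contains elements $(u,0,0)$ and $(0,v,0)$ with $u,v\ne0$, and these do not commute. So $G$ is not virtually abelian. Let $\alpha,\beta$ be independent Haar distributed linear forms on $V$. The map $(u,v,w)\mapsto(\alpha(u),\beta(v),(\alpha\otimes\beta)(w))$ is a homomorphism into a fixed group of order $8$. Each $g\ne1$ has non-trivial image with probability $\ge1/4$. Hence $G$ is matricially discrete.
\medskip

We denote by $\tr$ the normalized trace on matrices.

\begin{lem}\label{ltr}
Let $G$ be matricially discrete and let $\vp>0$. There are an integer $D$ and a random homomorphism $\sigma:G\to U(D)$ such that $|\E\,\tr\,\sigma(g)|\le\vp$ for all $g\ne1$.
\end{lem}
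\begin{proof}
For $u\in U(d)$ we have $\|u-1\|^2\le2d(1-{\rm Re}\,\tr\,u)$. So at any $g\ne1$ the mean trace of $\pi_x\oplus\bar\pi_x\oplus1_{2d}$ lies in $[0,1-\delta/(4d)]$. Let $\sigma$ be the tensor product of sufficiently many independent copies of this representation.
\end{proof}

To describe these groups we use two known results. The first is Thom's theorem \cite{Th}: \emph{a finitely generated group that is not virtually abelian contains a sequence $g_n\ne1$ such that $\pi(g_n)\to1$ for every finite dimensional unitary representation $\pi$.} The second is a form of Jordan's theorem (see \cite{BP}): \emph{a subgroup of $U(d)$ that is amenable as a discrete group has an abelian normal subgroup of index at most $J$, where $J$ depends only on $d$.}

Let $w_0=g_0$ and $w_k(g_0,\dots,g_k)=[w_{k-1}(g_0,\dots,g_{k-1}),g_k]$. The next observation is known (cf. \cite{DMS}).

\begin{lem}\label{lcoset}
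Let $N$ be a normal subgroup of a group $H$. If $w_k$ is identically $1$ on a coset of $N^{k+1}$ in $H^{k+1}$, then $N$ is nilpotent of class $\le k$.
\end{lem}
\begin{proof}
For $k=0$ the assumption gives $N=\{1\}$. For $k\ge1$, the values of $w_{k-1}$ commute with a whole coset of $N$, so they lie in the centralizer $C$ of $N$. By induction, applied in $H/C$, the quotient of $N$ by its centre has class $\le k-1$.
\end{proof}

\begin{thm}\label{tstr}
A matricially discrete group $G$ is virtually nilpotent. If it is finitely generated or torsion free, it is virtually abelian.
\end{thm}
\begin{proof}
By Thom's theorem and dominated convergence, every finitely generated subgroup of $G$ is virtually abelian. In particular $G$ is amenable. So for each $x$ there is a normal subgroup $G_x$ of index $\le J$ with $\pi_x(G_x)$ abelian. Note also that $\mu\{x\mid\pi_x(g)\ne1\}\ge\delta/4$ for every $g\ne1$. Choose $l\ge1$ with
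\begin{equation}\label{el}
(1-J^{-2})^l<\delta/16,
\end{equation}
and put $k=2l$ and $w=w_k$. We assume that no subgroup of finite index is nilpotent of class $\le k$, and derive a contradiction.

Let $N_0=G$. Given $N_{i-1}$, choose $x_i$ such that $\pi_{x_i}(N_{i-1})$ is not nilpotent of class $\le k$. This is possible because the $\pi_x$ separate the points of $G$. Put $N_i=N_{i-1}\cap G_{x_i}$. We call the cosets of $N_i^{k+1}$ in $G^{k+1}$ the $i$-boxes. An $i$-box is active if it contains a point where $\pi_{x_i}\circ w\ne1$, and such a point is called a witness. Each $(i-1)$-box splits into at most $J^{k+1}$ $i$-boxes, and by Lemma \ref{lcoset} at least one of them is active. So for $r$ large there is a family $\mathcal B$ of disjoint active boxes, of levels $\le r$, that covers at least half of the $r$-boxes.

Let $\Gamma$ be a finitely generated subgroup such that $\Gamma N_r=G$ and $\Gamma^{k+1}$ contains a witness for each box of $\mathcal B$. Let $L$ be the intersection of all the subgroups of index $\le J$ in $\Gamma$. It is normal and of finite index in $\Gamma$, and it lies in every $G_x$.

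Consider an $i$-box $B\in\mathcal B$, with its witness $g\in\Gamma^{k+1}$. Since $\pi_{x_i}(N_i)$ is abelian and normal in $\pi_{x_i}(G)$, the map $n\mapsto\pi_{x_i}(w(ng)w(g)^{-1})$ is a homomorphism on $N_i^{k+1}$. Hence the set of points of $B\cap\Gamma^{k+1}$ where $\pi_{x_i}\circ w=1$ is empty, or is a coset of a proper subgroup of $(N_i\cap\Gamma)^{k+1}$. So it contains at most half of the cosets of $L^{k+1}$ in $B\cap\Gamma^{k+1}$. It follows that we can choose a transversal $T$ of $L^{k+1}$ in $\Gamma^{k+1}$ such that $w\ne1$ on at least a quarter of $T$. Then
$$\int|T|^{-1}\,|\{g\in T\mid\pi_x(w(g))\ne1\}|\,d\mu(x)\ge\delta/16 .$$

On the other hand, $\pi_x(w(g))=1$ as soon as $g_{2j-1}$ and $g_{2j}$ both lie in $G_x$ for some $1\le j\le l$. For $g$ uniform in $T$, these $l$ events are independent, and each has probability $\ge J^{-2}$. So the integrand is at most $(1-J^{-2})^l$, which contradicts \eqref{el}.

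Thus $G$ has a nilpotent subgroup of finite index. If $G$ is torsion free, this subgroup is abelian. Otherwise it would contain $\mathbb H$, which is finitely generated and not virtually abelian.
\end{proof}

\section{Main results. The union problem}\label{sun}

We begin with the positive direction. The first half of the proof is Drury's convolution argument \cite{Dru}, applied to randomly Sidon sets as in \cite{Rid}.

\begin{thm}\label{tpos}
Let $G$ be matricially discrete and let $\Lambda\subset G$ be randomly Sidon with constant $C$. For any $\vp>0$ there is $K$, depending only on $G,C,\vp$, with the following property. Every $b:\Lambda\to\mathbb C$ with $|b|\le1$ extends to some $\varphi\in B(G)$ with $\|\varphi\|\le K$ and $|\varphi|\le\vp$ outside $\Lambda$.
\end{thm}
\begin{proof}
Extend $b$ by zero to $G$. It suffices to find, for $0<\vp<1$, a function $\varphi$ of controlled norm with $|\varphi-b|\le\vp$ on all of $G$. Indeed, repeating this with the error on $\Lambda$ and summing the series gives an exact extension, bounded by $\vp/(1-\vp)$ outside $\Lambda$. By compactness we may assume $\Lambda$ finite.

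Let $\Omega=\{\pm1\}^\Lambda$ with its uniform probability. The linear form $\sum a_s\,\omega_s\otimes s\mapsto\sum a_s$ has norm $\le C$ on a subspace of $L_1(\Omega;C^*(G))$. Extending it, we obtain functions $f_\omega\in B(G)$ with $\|f_\omega\|\le C$ and $\E\,\omega_sf_\omega(s)=1$ for all $s\in\Lambda$. For $I\subset\Lambda$ put $\omega^I=\prod_{s\in I}\omega_s$, and let
$$m(t,I)=|\E\,\omega^If_\omega(t)|^2,\qquad m(t,s)=m(t,\{s\}).$$
Then $m(s,s)=1$, and $\sum_Im(t,I)\le C^2$ for all $t\in G$ by Parseval's identity.

For $y\in[-1,1]^\Lambda$ let
$$\Phi_y(t)=\E_{\omega,\omega'}\Big[f_\omega(t)\overline{f_{\omega'}(t)}\prod\nolimits_s(1+y_s\omega_s\omega'_s)\Big]=\sum\nolimits_Iy^Im(t,I).$$
The Riesz product is a probability density, so $\|\Phi_y\|_{B(G)}\le C^2$. Fix $0<\eta<1$. For complex $y$ with $\sup|y_s|\le1$ put
$$T_y=\eta^{-1}(\Phi_{\eta\,{\rm Re}\,y}-\Phi_0)+i\eta^{-1}(\Phi_{\eta\,{\rm Im}\,y}-\Phi_0).$$
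Then
\begin{equation}\label{eT}
\|T_y\|_{B(G)}\le4C^2/\eta\quad\text{and}\quad\sup_{t\in G}\Big|T_y(t)-\sum\nolimits_sm(t,s)y_s\Big|\le2\eta C^2 .
\end{equation}

So far $G$ could be any group. By Lemma \ref{ltr} there is a random $\sigma:G\to U(D)$ such that $\kappa(g)=\E\,\tr\,\sigma(g)$ satisfies $|\kappa(g)|\le\vp/(2C^2)$ for $g\ne1$. Let $y(\sigma,i,j)=(b_s\overline{\sigma_{ij}(s)})_{s\in\Lambda}$ and
$$\varphi(t)=\E\;D^{-1}\sum\nolimits_{i,j}\sigma_{ij}(t)\,T_{y(\sigma,i,j)}(t).$$
Each $\sigma_{ij}$ lies in the unit ball of $B(G)$, so $\|\varphi\|\le4DC^2/\eta$. By \eqref{eT}, $\varphi(t)$ is within $2D\eta C^2$ of
$$\sum\nolimits_sm(t,s)\,b_s\,\kappa(ts^{-1}).$$
If $t\in\Lambda$, the term $s=t$ equals $b_t$. The terms $s\ne t$ contribute at most $\vp/2$ in modulus. It remains to take $\eta=\vp/(4DC^2)$.
\end{proof}

The next statement is the key to the converse.

\begin{thm}\label{tneg}
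Assume that $G$ is not matricially discrete. Then for any $\vp>0$ there are $h_1,\dots,h_n$ and $h'_1,\dots,h'_n$ in $G$, with $h_i\ne h'_i$ for each $i$, such that
$$\forall\varphi\in B(G)\qquad\frac1n\sum\nolimits_1^n|\varphi(h_i)-\varphi(h'_i)|\le\vp\|\varphi\|_{B(G)} .$$
\end{thm}
\begin{proof}
Choose $d$ with $6/d\le\vp^2$. We apply Lemma \ref{lsep} to the functions $\pi\mapsto\|\pi(z)-1\|^2$, $z\ne1$, on the compact space ${\rm Hom}(G,U(d))$. Our assumption excludes the second alternative. So there is a finitely supported probability $\nu$ on $G\setminus\{1\}$ such that
\begin{equation}\label{enu}
\sum\nolimits_z\nu(z)\|\pi(z)-1\|^2<1/d
\end{equation}
for all $\pi\in{\rm Hom}(G,U(d))$.

For each finitely generated subgroup $\Gamma$ containing the support of $\nu$, consider the maps $G\to U(d)$ that are multiplicative on $\Gamma$ and violate \eqref{enu}. These compact sets decrease as $\Gamma$ increases, and their intersection is empty. So one of them is empty, and we fix the corresponding $\Gamma$. Adding trivial summands, we see that \eqref{enu} holds for every unitary representation of $\Gamma$ of dimension $\le d$.

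Let $p$ be the uniform probability on a finite symmetric generating set of $\Gamma$, and let $p_n=n^{-1}\sum_{j=1}^np^{*j}$. We claim that for every $\varphi$ in the unit ball of $B(G)$
\begin{equation}\label{elim}
\lim_{n\to\infty}\sum\nolimits_{h,z}p_n(h)\nu(z)|\varphi(h)-\varphi(hz)|^2\le5/d .
\end{equation}
Write $\varphi=\langle\pi(\cdot)\xi,\eta\rangle$ with $\|\xi\|,\|\eta\|\le1$. Put $\xi_z=\xi-\pi(z)\xi$, and let $Q$ be the operator $\langle\cdot,\eta\rangle\eta$. Then
$$|\varphi(h)-\varphi(hz)|^2=\langle\pi(h)^*Q\pi(h)\xi_z,\xi_z\rangle .$$
By the mean ergodic theorem in the Hilbert--Schmidt class, $\sum_hp_n(h)\pi(h)^*Q\pi(h)$ converges to an operator $T$ commuting with $\pi(\Gamma)$. This operator is positive and has trace $\le1$. Its spectral subspace $V$ for the interval $(1/d,1]$ is therefore $\pi(\Gamma)$-invariant and of dimension $\le d$. Consequently
$$\langle T\xi_z,\xi_z\rangle\le\|P_V\xi_z\|^2+\|\xi_z\|^2/d\le\|\pi(z)_{|V}-1\|^2+4/d .$$
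Together with \eqref{enu}, this proves \eqref{elim}.

Now we apply Lemma \ref{lsep} on the unit ball of $B(G)$, with $c=6/d$, to the functions $\varphi\mapsto|\varphi(h)-\varphi(h')|^2$, $h\ne h'$. The second alternative would contradict \eqref{elim}, by dominated convergence. The first one and the Cauchy--Schwarz inequality give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
If (iv) holds, then $G\times A$ is matricially discrete, and Theorem \ref{tpos} gives (ii) and (iii). By Remark \ref{runion}, (iii) implies (i).

Assume (ii). Let $\Lambda_1,\Lambda_2$ be Sidon with constant $C$. We may take them disjoint. Let $\varphi_j$ be given by (ii) for $\Lambda_j$, with $\vp=1/(2C)$. Given $b$ on the union with $|b|\le1$, choose $\psi_j$ of norm $\le C$ equal to $b$ on $\Lambda_j$. Then $\varphi_1\psi_1+\varphi_2\psi_2$ interpolates $b$ up to $1/2$, with a bound on the norm independent of $b$. So (i) holds.

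Finally assume that (iv) fails. Let $E\subset A$ be an infinite Sidon set. For each $r\ge1$ take the pairs $(h_i,h'_i)_{i\le n}$ given by Theorem \ref{tneg} with $\vp=1/r$. Take also distinct elements $a_1,\dots,a_n$ of $E$ that were not used for any smaller $r$. Let $\Lambda_1$ consist of all the points $(h_i,a_i)$ obtained in this way, and $\Lambda_2$ of all the points $(h'_i,a_i)$. These sets are disjoint, and each projects injectively into $E$, so each is Sidon. An irreducible representation of $G\times A$ has the form $(h,a)\mapsto\chi(a)\pi(h)$ with $\chi$ a character. Hence for the $r$-th block
$$\Big\|\sum\nolimits_1^n\big((h_i,a_i)-(h'_i,a_i)\big)\Big\|\le\sup_{\|\varphi\|_{B(G)}\le1}\sum\nolimits_1^n|\varphi(h_i)-\varphi(h'_i)|\le n/r .$$
So $\Lambda_1\cup\Lambda_2$ is not Sidon, and (i) fails.

The last two assertions follow from Theorem \ref{tstr} and Example (i).
\end{proof}

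\begin{rem}
Since the union theorem passes to subgroups, it fails in many familiar groups. It fails in $SL_n(\Z)$ for $n\ge3$, which contains $\mathbb H$. It fails in the braid groups on at least three strands, which contain $\F_2\times\Z$. It also fails in the group $S_\infty$ of finitary permutations, which contains $S_\infty\times\bigoplus\Z/2\Z$.
\end{rem}

\begin{rem}
The main theorem of \cite{P1} says that an orthonormal union of two completely Sidon sequences has a completely Sidon fourth tensor power, for the maximal tensor product. It has no scalar version, whatever the power. Indeed, group elements are orthonormal for $\tau$, and $t\mapsto t\otimes\dots\otimes t$ extends to a $*$-homomorphism on $C^*(G)$. So the bound \eqref{cliff} persists in all tensor powers.
\end{rem}

\section{Subgaussian sets}\label{ssg}

We now prove Theorem \ref{tC}. If $G$ has an abelian subgroup of finite index, a subgaussian set meets each of its cosets in a Sidon set, by \cite{P0}. So it is Sidon. In the other direction, Proposition \ref{pfin} and Remark \ref{runion} cover the groups with a finite index subgroup whose commutator subgroup is finite. We may therefore assume throughout this section that
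\begin{equation}\label{star}
\text{every subgroup of finite index in $G$ has an infinite commutator subgroup.}
\end{equation}
We must find a subgaussian set that is not Sidon. It will consist of products $x_ay_c$ indexed by the edges of sparse bipartite graphs with $N+N$ vertices. Moments of order much smaller than $N$ will be controlled as in the abelian case. Moments of order comparable to $N$ will be small because of non-commutativity.

Call a sequence $(g_1,\dots,g_N)$ \emph{rigid} if, for any distinct indices $i_1,\dots,i_k$ and any signs $\vp_1,\dots,\vp_k$, the $k!$ products of $g_{i_1}^{\vp_1},\dots,g_{i_k}^{\vp_k}$ in all possible orders are distinct. The next lemma is a random version of Blyth's theorem on rewritable groups \cite{Bl}. Random walks are used in a similar way in \cite{To}.

\begin{lem}\label{lgen}
For any $N$ and $\eta>0$ there is a finitely supported probability $\mu$ on $G$, with all atoms $\le\eta$, such that $N$ independent elements of law $\mu*\mu$ form a rigid sequence with probability $\ge1-\eta$.
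\end{lem}
\begin{proof}
Fix a large integer $k$. Let $\Delta_k(G)$ be the set of elements with at most $k$ conjugates. It is symmetric, and $\Delta_k\Delta_l\subset\Delta_{kl}$. Finitely many translates of $\Delta_{k^2}(G)$ cannot cover $G$. Otherwise the subgroup $\bigcup_l\Delta_l(G)$ would have finite index and conjugacy classes of bounded size. By B.~H.~Neumann's theorem \cite{Neu} its commutator subgroup would then be finite, contrary to \eqref{star}.

So there are $b_1,\dots,b_k$ with $b_ib_j^{-1}\notin\Delta_{k^2}(G)$ for $i\ne j$. The same holds in some finitely generated subgroup $\Gamma$ containing the $b_i$. Then, for any $a,a'\in\Gamma$, at most one of the elements $ab_ia'$ lies in $\Delta_k(\Gamma)$.

Let $p$ be uniform on a finite symmetric generating set $S$ of $\Gamma$, and let $\nu=L^{-1}\sum_{0\le j<L}p^{*j}$. We claim that for $L$ large, $\nu$ gives mass $\le2/k$ to every coset of every subgroup $H\subset\Gamma$ of index $>k$. Let $u$ be the image of $\nu$ on $\Gamma/H$ and let $v=\max u-u\ge0$. Since $|p*u-u|\le1/L$, we have $v(sx)\le|S|(v(x)+1/L)$ for $s\in S$. Thus $v\le k|S|^k/L$ on the ball of radius $k$ around a point where $u$ is maximal. This ball has at least $k$ points, so $\max u\le1/k+k|S|^k/L$. This proves the claim for left cosets. Right cosets are left cosets of conjugate subgroups.

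Let $\mu$ be the convolution of the uniform probability on $\{b_i\}$ with $\nu$. Its atoms are $\le1/k$. If $g$ has law $\mu*\mu$, then $ag^{\pm1}a'\in\Delta_k(\Gamma)$ has probability $\le1/k$ for all $a,a'\in\Gamma$. Also, $g^{\pm1}$ lies in a given coset of a subgroup of index $>k$ with probability $\le2/k$.

Consider two different orderings of the same factors $g_i^{\vp_i}$. After cancelling their common beginning, their equality reads $xu_1=v_1xv_2$. Here $x$ is one of the factors, $u_1,v_1,v_2$ are products of other factors, and $v_1$ is a non-empty product. The probability that $v_1\in\Delta_k(\Gamma)$ is $\le1/k$. If $v_1\notin\Delta_k(\Gamma)$ then, given the other factors, the equation $x^{-1}v_1x=u_1v_2^{-1}$ confines $x$ to a coset of a subgroup of index $>k$. So the equality has probability $\le3/k$. The number of such equalities depends only on $N$, and it suffices to take $k$ large.
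\end{proof}

\begin{lem}\label{lnash}
Let $K\ge1$ be an integer and $0<\eta<1$. If $N$ is large enough, every rigid sequence satisfies $\|\sum_1^N\lambda(g_i)\|_p\le\eta N$ for all $p\le2KN$.
\end{lem}
\begin{proof}
We follow the usual route from isoperimetry to return probabilities through a Nash inequality. Let $f=\sum\lambda(g_i)$, $\beta=\eta^2/16$ and $D=\lceil16(2/\eta)^{2KN}\rceil$.

Let $U,V\subset G$ have at most $D$ elements each. Consider the bipartite graph in which $u\in U$ is joined to $g_iu\in V$ by an edge labelled $i$. Suppose that some non-empty subgraph has all its degrees $\ge\beta N$. Then at least $(\beta N/2)^k$ paths with $k=\lfloor\beta N/2\rfloor$ distinct labels start from a given vertex of it. Give each label of a path the sign of the direction in which its edge is crossed. There are at most $3^N$ sets of signed labels. By rigidity, different paths with the same set end at different vertices. Hence $D\ge3^{-N}(\beta N/2)^k$, which is false for $N$ large.

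So we can delete the vertices one at a time, each having degree $<\beta N$ when it is deleted. This splits the matrix $1_Vf1_U$ into two matrices of zeros and ones. One has row sums $\le\beta N$ and column sums $\le N$, and the other has the reverse bounds. By Schur's test, $\|1_Vf1_U\|\le2\sqrt\beta N=\eta N/2$.

If we remove the $D$ largest values of a function $h\ge0$, the rest has $\ell_2$-norm $\le D^{-1/2}\|h\|_1$. We apply this first to $h$, which defines $U$, and then to $f(1_Uh)$, which defines $V$. We get
$$\|fh\|_2\le(\eta N/2)\|h\|_2+2ND^{-1/2}\|h\|_1 .$$
The same holds for $f^*$. Starting from $h_0=\delta_1$, apply $f/N$ and $f^*/N$ alternately to obtain $h_1,h_2,\dots$. Then $\|h_j\|_1=1$, and by induction $\|h_j\|_2\le(\eta/2)^j+4D^{-1/2}$. For $j=KN$ this gives $\|f\|_{2j}^j=N^j\|h_j\|_2\le2(\eta N/2)^j$.
\end{proof}

For finitely supported $\alpha:G\to\mathbb C$ we write $\lambda(\alpha)=\sum\alpha_t\lambda(t)$ and $Y(\alpha)=\lambda(\alpha)+\lambda(\alpha)^*$.

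\begin{pro}\label{pblock}
There is a numerical constant $C_0$ with the following property. For any integer $K\ge1$ and any finite set $W\subset G$ containing $1$, there is a non-empty finite set $\Lambda\subset G\setminus W$, with Sidon constant $\ge\sqrt K/6$, such that
\begin{equation}\label{eblock}
\langle e^{Y(\alpha)}\xi,\xi\rangle\le e^{C_0\|\alpha\|_2^2}\|\xi\|_2^2
\end{equation}
whenever $\alpha$ is supported in $\Lambda$ and $\xi\in\ell_2(G)$ is supported in $W$.
\end{pro}
\begin{proof}
Let $\delta=1/(100K^2)$. We take $N$ large, depending on $K$ and $|W|$.

\emph{The graph.} Let $E$ be the union of $K$ independent uniform perfect matchings between two sets of $N$ vertices. The probability that, for some $s\le2\delta N$, some $s$ vertices span more than $2s$ edges is at most
$$\sum_{1\le s\le2\delta N}\binom{2N}{s}\binom{Ks}{2s}\Big(\frac sN\Big)^{2s}\le\sum_{1\le s\le2\delta N}\Big(\frac{11K^2s}{N}\Big)^s<\frac13 .$$
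Two of the matchings share one edge on average. So we can fix $E$ with $|E|\ge KN/2$ and with no such set of vertices. Every non-empty subgraph with at most $\delta N$ edges then has a vertex of degree $\le4$. Deleting vertices one at a time, we obtain the following property:
\begin{itemize}
\item[$(*)$] in any set of at most $\delta N$ edges, each edge can be assigned to one of its endpoints so that no vertex receives more than $4$ edges.
\end{itemize}

\emph{The elements.} We attach elements $x_a$ to the left vertices and $y_c$ to the right vertices, so that the following two conditions hold.
\begin{itemize}
\item[(a)] If a word of length $\le2N$ in the $x_a^{\pm1},y_c^{\pm1}$ involves some vertex exactly once, then its value is not in $WW^{-1}$.
\item[(b)] For each of the $K$ matchings, the $N$ corresponding products $x_ay_c$ form a rigid sequence.
\end{itemize}
Independent elements with the law $\mu$ of Lemma \ref{lgen} satisfy both with positive probability, provided $\eta$ is small enough. Indeed, there are finitely many words in (a), and each fails with probability $\le|W|^2\eta$. Let $\Lambda=\{x_ay_c\mid(a,c)\in E\}$. By (a), these products are distinct and lie outside $W$.

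\emph{The Sidon constant.} By Hoeffding's inequality and a union bound, there are signs $\vp_{ac}$ such that $\sum_E\vp_{ac}\sigma_a\sigma'_c\le2\sqrt{N|E|}$ for all $\sigma,\sigma'\in\{\pm1\}^N$. Any coefficient of a unitary representation can be written
$$\langle\pi(x_ay_c)\xi,\xi'\rangle=\langle\pi(y_c)\xi,\pi(x_a)^*\xi'\rangle.$$
So Grothendieck's inequality, whose real constant is less than $2$, gives $\|\sum_E\vp_{ac}x_ay_c\|_{C^*(G)}\le4\sqrt{N|E|}$. The Sidon constant of $\Lambda$ is therefore at least $\sqrt K/6$.

\emph{The moments.} Let $\|\alpha\|_2=\|\xi\|_2=1$ and $Y=Y(\alpha)$. By (a) we have $\langle Y\xi,\xi\rangle=0$. So, by the standard equivalence between moment and exponential estimates for a real random variable of mean zero, \eqref{eblock} will follow from
\begin{equation}\label{emom}
\langle Y^p\xi,\xi\rangle^{1/p}\le C\sqrt p\qquad\text{for all even }p\ge2 .
\end{equation}
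Here and below $C$ denotes numerical constants.

First let $p\le\delta N/K^2$. Let $X_a,X'_c$ be independent random variables, equal to $2$ with probability $1/3$ and to $-1$ otherwise. They have mean zero, and all their higher moments are $\ge1$. We expand $\langle Y^p\xi,\xi\rangle$. By (a), the words involving some vertex exactly once contribute nothing. Hence
$$\langle Y^p\xi,\xi\rangle\le\E\Big(2\sum\nolimits_E|\alpha_{ac}|X_aX'_c\Big)^p .$$
We split this sum in two.

The terms with $|\alpha_{ac}|\le1/(K\sqrt p)$ form a matrix $M$ with $\|M\|\le p^{-1/2}$, because all degrees are $\le K$. By the Hanson--Wright inequality (see \cite{RV}), their sum has $L_p$-norm at most $C(\sqrt p\,\|M\|_{HS}+p\|M\|)\le2C\sqrt p$.

There are at most $K^2p\le\delta N$ other terms, and we assign them to vertices by $(*)$. Given $(X'_c)$, the terms assigned to left vertices form a linear combination of the $X_a$ whose coefficients have $\ell_2$-norm $\le4$. By Hoeffding's inequality its $L_p$-norm is $\le C\sqrt p$. The terms assigned to right vertices are treated in the same way. This proves \eqref{emom} in this range.

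Now let $p>\delta N/K^2$. We have $\langle Y^p\xi,\xi\rangle\le\|\xi\|_1^2\,\tau(Y^p)\le|W|\,\tau(Y^p)$, and $|W|^{1/p}\le2$ for $N$ large. So it suffices to show that $\|\lambda(\alpha)\|_p\le2\sqrt p$. If $p>2KN$, this follows from $\|\alpha\|_1\le\sqrt{KN}$. Assume $p\le2KN$. The coefficients of modulus $>p^{-1/2}$ have $\ell_1$-norm $\le\sqrt p$. For even $p$, the $L_p$-norm can only increase when the coefficients are replaced by non-negative majorants. So the remaining coefficients contribute at most $p^{-1/2}$ times the sum, over the $K$ matchings, of $\|\sum\lambda(x_ay_c)\|_p$. By (b) and Lemma \ref{lnash} with $\eta=\delta/K^3$, this is at most $p^{-1/2}\delta N/K^2\le\sqrt p$.
\end{proof}

It remains to assemble these finite sets. We use the Golden--Thompson inequality $\tau(e^{H+Y})\le\tau(e^He^Y)$ for self-adjoint $H,Y$ (see \cite{Rus}), in the manner of Ahlswede and Winter \cite{AW}.

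\begin{proof}[End of the proof of Theorem \ref{tC}]
We construct disjoint sets $\Lambda_1,\Lambda_2,\dots$ by induction. Put $n_0=0$ and $n_j=|\Lambda_1\cup\dots\cup\Lambda_j|$. At step $j$ consider the operators $H=Y(\alpha)$ with $\alpha$ supported in the earlier sets and $\|\alpha\|_2^2\le n_{j-1}$. The series for $e^{H/2}$ converges in $\ell_1(G)$ uniformly over these $H$. So there is a finite set $W_j$, containing $1$ and the earlier sets, with the following property. For each such $H$, the restriction $a$ of the Fourier series of $e^{H/2}$ to $W_j$ satisfies $\|e^H-aa^*\|\le2^{-j}$. Let $\Lambda_j$ be given by Proposition \ref{pblock} with $K=j$ and $W=W_j$.

Let $H$ be as above and let $\beta$ be supported in $\Lambda_j$. We apply \eqref{eblock} to $\xi=a\delta_1$ and to $\xi=\delta_1$. Note that $\|a\delta_1\|_2^2\le\tau(e^H)$, and that $\tau(e^H)\ge1$ because $\tau(H)=0$. Therefore
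\begin{equation}\label{eGT}
\tau(e^{H+Y(\beta)})\le\tau(a^*e^{Y(\beta)}a)+2^{-j}\tau(e^{Y(\beta)})\le(1+2^{-j})\,\tau(e^H)\,e^{C_0\|\beta\|_2^2}.
\end{equation}

The set $\Lambda=\bigcup\Lambda_j$ is not Sidon. Let $\alpha=\sum\alpha_j$ be finitely supported, with $\alpha_j$ supported in $\Lambda_j$. Put $R=\|\alpha\|_2$ and $H_j=Y(\alpha_1+\dots+\alpha_j)$. Let $m$ be the largest index with $n_m\le R^2$. Then $\|H_m\|\le2R\sqrt{n_m}\le2R^2$. By the Golden--Thompson inequality and \eqref{eblock},
$$\tau(e^{H_{m+1}})\le\exp\big(2R^2+C_0\|\alpha_{m+1}\|_2^2\big).$$
For $j\ge m+2$ we have $R^2<n_{j-1}$, so \eqref{eGT} applies with $H=H_{j-1}$ and $\beta=\alpha_j$. Multiplying these estimates, we find
$$\tau(e^{Y(\alpha)})\le3\exp\big((C_0+2)\|\alpha\|_2^2\big).$$
We apply this to all real and all purely imaginary multiples of $\alpha$. It follows that the real and imaginary parts of $\lambda(\alpha)$ have $L_p$-norm $\le C\sqrt p\,\|\alpha\|_2$. Thus $\Lambda$ is subgaussian.
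\end{proof}

\begin{rem}
We have not determined when the factor $A$ can be dropped from Theorem \ref{tA}. The union theorem holds in $G$ itself when $G$ is matricially discrete. It fails when $G$ contains $\mathbb H$, or a group as in Proposition \ref{pfin}, or a product $H\times A$ with $A$ infinite abelian and $H$ not matricially discrete. The free group $\F_2$ and the lamplighter group $(\Z/2\Z)\wr\Z$ fall in none of these cases. We do not know whether they satisfy the union theorem, although their products with $\Z$ do not.
\end{rem}

\end{document}
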